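# Exact Fixed Point Theorems for Heterogeneous Productivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compositional Heterogeneous Productivity (CHP), introduced by Kim, Nam and Hur, justifies a corecursive definition from a relation between input and output levels. Its fixed point theorems give sufficient conditions: semi-well-foundedness at first order, and 1-productivity together with an asymptotic stability condition at second order.

We replace both by necessary and sufficient conditions, valid on every nonempty type tree. The first-order condition is strictly weaker than semi-well-foundedness. At second order, asymptotic stability is never needed. Moreover, 1-productivity can be weakened to an ordinal ranking, and no further if the theorem is to hold for every target productivity.

We also give a test for whole systems of equations that infers productivities instead of asking for them. It is sound on all types, and complete on a class that contains the coinductive types and is closed under products, function spaces and lists. Already on streams, the test is $\Pi^0_1$-complete.

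## 1 Introduction

A corecursive definition is an equation $x=F(x)$, and it is well formed when it has exactly one solution. Syntactic guardedness establishes this in simple cases. Contraction conditions [4, 5, 10] reach much further, but call for a new proof for each definition. The friends of AmiCo [2] can be reused, but cover fewer definitions.

Kim, Nam and Hur [8] combine coverage and reuse in CHP. They compute a *productivity* for $F$ from the productivities of its components, and pass it to a fixed point theorem. When that last step fails, either the productivity is too weak or the theorem has not made full use of it. This paper removes the second possibility.

### 1.1 The fixed point theorems of CHP

Each type in CHP carries equivalences $\equiv_l$ indexed by *levels*. On the type $S$ of streams of natural numbers, $x\equiv_n y$ says that the first $n$ elements agree. A productivity lists, for each output level, the input levels on which it depends. The basic example is 1-productivity, written $u_1$, in which depth $n$ depends only on depth $n-1$. For nonempty types, CHP provides two theorems.

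- **First order** [8, §4.5 and Appendix D]. If $p$ is semi-well-founded, every $p$-productive $f:X\to X$ has a unique fixed point.
- **Second order** [8, §5.2]. A map $F:(X\to Y)\to(X\to Y)$ is described by a pair $(p,q)$. Here $p$ is the productivity expected of its fixed point, and $q$ records how $F(f)$ depends on $f$. If $q=u_1$, then $F$ has a unique fixed point. This fixed point is $p$-productive provided $p$ satisfies the *asymptotic stability condition* (ASC).

**Problem at first order.** Write an element of $\mathbb B\times(S+S)$ as $(b,c,w)$, where $c\in\mathbb B$ is the tag of the stream $w$. Consider
$$f(b,c,w)=(\mathsf{true},\ b,\ \text{if } b=c \text{ then } 0::w \text{ else } w).\tag{1}$$
Each summand depends on the other without a guard, so no productivity of $f$ is semi-well-founded. Yet the cycle is harmless, because only one summand remains once the tag is known.

**Problem at second order.** With $+$ denoting pointwise addition, consider
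$$f_0(x)=x,\qquad f_{k+1}(x)=\mathsf{tail}(f_k(0::x))+\bigl(0::f_{k+1}(f_{k+1}(x))\bigr).\tag{2}$$
The nested call defeats the first-order theorem, and the unguarded call to $f_k$ defeats the second-order one. Separately, ASC fails even for the identity relation on an infinite family of streams. The user must also supply $p$, and inferring it is left open in [8, §9].

### 1.2 Challenges and Our Approach

These examples lead to three questions.

1. Which $p$ guarantee a unique fixed point at first order?
2. Which pairs $(p,q)$ do so at second order, and when is the fixed point $p$-productive?
3. Which definitions are justified by the productivities of their components alone?

Theorem 4.3 answers the first: exactly the *grounded* productivities.

Theorem 5.3 answers the second for every pair $(p,q)$. It also shows that a pair which guarantees uniqueness always guarantees existence and $p$-productivity. Its most convenient consequence is Theorem 5.6: a relation $q$ works for all domains and all $p$ if and only if it is *ranked*. Both $u_1$ and all semi-well-founded relations are ranked.

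Theorem 7.1 answers the third on *free* types, and computes the best productivity of the solution. Theorem 7.2 shows that no algorithm can decide this exact test.

**Outline.** §2 explains the ideas and §3 develops the structure of types that the proofs use. §4 and §5 prove the fixed point theorems. §6 returns to the examples, and §7 treats inference. §8 and §9 discuss earlier work and what remains.

## 2 Key Ideas

**Sites.** A level bundles several elementary observations, such as a tag or the $n$-th layer of a tree. We call these *sites*. They form a forest, and any family of partial observations that agree on their overlaps comes from an actual value. This patching property is the only form of completeness we need.

**Two fixed points from an obstruction.** Suppose the productivity, given the sites on which $x$ and $y$ agree, yields no further site. Then the identity on $\{x,y\}$ respects the productivity. Patching extends it to a productive function on the whole type, which fixes both points. We show that this is the only first-order obstruction.

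**Productive functions can be patched.** The $p$-productive functions inherit the patching property, whatever $p$ is. We can therefore build the second-order fixed point *inside* this set, and ASC has no role to play. The remaining difficulty is to exclude fixed points outside the set. We identify exactly which functions can occur as fixed points by a closure rule on their dependencies.

## 3 Coinductive Types as Spaces

We work in classical set theory with choice. The functors of [8], together with their relators, are isomorphic to containers, so we use containers directly.

### 3.1 Type Trees and Levels

A *coinductive-leafed type tree* (CTT) $C$ is generated inductively by two cases.

- A **leaf** has a set of shapes, each with a set of child slots. Its type $[\![C]\!]$ consists of the possibly infinite trees built from these shapes. Its levels are the natural numbers, and $x\equiv_n y$ means that the top $n$ layers coincide.
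- A **node** has children $(C_a)_{a\in A}$, a set of shapes, and sets $\deg(\sigma,a)$. An element of $[\![C]\!]$ is a shape $\sigma$ with entries $x_{a,d}\in[\![C_a]\!]$ for $d\in\deg(\sigma,a)$. A level is either $\mathsf{None}$, which relates all elements, or $\mathsf{Some}(l_a)_{a\in A}$. The latter relates $x$ and $y$ when their shapes agree and $x_{a,d}\equiv_{l_a}y_{a,d}$ for all $a,d$.

Products and function spaces are nodes with one shape, and a binary sum has two. A constant type has its elements as shapes and no children. We write $(a:A)\to C$ for the function space with a separate child for each $a$. The level $\bar n$ uses $\mathsf{Some}$ at every node and depth $n$ at every leaf.

All domains and codomains below are assumed nonempty.

### 3.2 Sites

The *positions* of a leaf are $1<2<\cdots$. The positions of a node are a root and, above it, the disjoint union of the positions of its children.

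A level $l$ corresponds to a downward closed set $\mathrm{pos}(l)$. The level $n$ gives $\{1,\dots,n\}$, $\mathsf{None}$ gives $\emptyset$, and $\mathsf{Some}(l_a)_a$ gives the root together with the sets $\mathrm{pos}(l_a)$. For a position $s$, the positions $\le s$ form a level, whose equivalence we denote by $\equiv_s$.

A position $s$ is *idle* if agreement at all $t<s$ implies agreement at $s$. For example, the root of any node with one shape is idle. The other positions are the *sites* of $C$. They form a *forest* $T$, meaning that each set ${\downarrow}s=\{t\in T:t\le s\}$ is a finite chain.

A *region* is a downward closed subset of $T$. In set expressions, a level stands for its region of sites. We put
$$x\equiv_U y\iff \forall s\in U.\ x\equiv_s y,\qquad \mathrm{Ag}(x,y)=\{s:x\equiv_s y\}.$$

**Definition 3.1 (Space).** A *space over* a forest $T$ is a nonempty set with equivalences $(\equiv_s)_{s\in T}$ such that:

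- $\equiv_t$ refines $\equiv_s$ when $s\le t$, and $\equiv_T$ is equality;
- (*patching*) for any points $x_i$ and regions $U_i$ with $x_i\equiv_{U_i\cap U_j}x_j$ for all $i,j$, some $x$ satisfies $x\equiv_{U_i}x_i$ for all $i$.

**Lemma 3.2.** $[\![C]\!]$ is a space over its sites, and $\equiv_l$ is agreement on the region of $l$.

*Proof.* First use all positions, and argue by induction on $C$. Everything except patching is immediate from §3.1. For patching, discard the empty $U_i$. If none remain, any point will do.

At a leaf, take $x_i$ if some $U_i$ is largest. Otherwise the $x_i$ give coherent truncations of unbounded depth, and these determine a tree. At a node, all $x_i$ have the same shape, and we patch each entry separately.

Now pass to sites. By induction on height, agreement on a downward closed set of positions follows from agreement on its sites. For a region $U$, let $\overline U$ consist of the positions $s$ such that every site $\le s$ is in $U$. Then $\equiv_{\overline U}$ equals $\equiv_U$, and $\overline{U\cap V}=\overline U\cap\overline V$. So patching carries over. ∎

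### 3.3 Three Constructions

Write $s^-$ for the parent of a nonminimal site $s$. A family $(x_s)_{s\in T}$ with $x_s\equiv_{s^-}x_{s^-}$ can be patched along the regions ${\downarrow}s$. We call this *gluing*.

A site $s$ is *forced at* $x$ if every $y$ that agrees with $x$ strictly below $s$ also agrees with it at $s$. For example, the sites of a right summand are forced at every left value.

**Lemma 3.3 (Extension).** Let $X$ be a space over $T$. Let $Z$ be a set with equivalences $\sim_s$, where $\sim_t$ refines $\sim_s$ for $s\le t$. Call a partial map $h:Z\rightharpoonup X$ *compatible* if $z\sim_s z'$ implies $hz\equiv_s hz'$ on its domain. Every compatible partial map has a compatible total extension.

*Proof.* By recursion on height, define $h_s:Z\to X$, constant on $\sim_s$-classes. On a class that meets the domain of $h$, use the value of $h$ at a chosen point of that intersection. On any other class use $h_{s^-}$, or a fixed point of the set $X$ chosen in advance if $s$ is minimal.

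Compatibility gives $h_sz\equiv_s hz$ on the domain of $h$. We also have $h_sz\equiv_{s^-}h_{s^-}z$ everywhere. This is trivial on classes of the second kind. On a class with chosen point $z'$, we have $h_sz=hz'\equiv_{s^-}h_{s^-}z'=h_{s^-}z$. Gluing $(h_sz)_s$ for each $z$ gives a compatible map that extends $h$. ∎

**Lemma 3.4 (Realization).** A region $U$ equals $\mathrm{Ag}(x,y)$ for some $y$ if and only if no minimal site outside $U$ is forced at $x$.

*Proof.* If $U=\mathrm{Ag}(x,y)$, then $y$ witnesses that none of these sites is forced. Conversely, for each minimal site $m$ outside $U$, choose $y_m$ that agrees with $x$ strictly below $m$ but not at $m$. Patch $(x,U)$ with the pairs $(y_m,{\downarrow}m)$. ∎

**Lemma 3.5 (Truncation).** For each region $U$ there is $r_U:X\to X$ such that $r_Ux\equiv_U x$ and, for every region $V$,
$$x\equiv_{U\cap V}y\implies r_Ux\equiv_V r_Uy.$$

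*Proof.* Choose representatives for the classes of every $\equiv_m$, and a default point. Let $x_s$ be the representative of the $\equiv_m$-class of $x$, where $m$ is the greatest site of $U\cap{\downarrow}s$. Use the default if that set is empty. Glue the $x_s$ to obtain $r_Ux$. Both claims follow, since $x_s\equiv_s x$ for $s\in U$ and $x_s$ depends only on the $\equiv_{U\cap{\downarrow}s}$-class of $x$. ∎

## 4 First-order Productivity

### 4.1 Productivity and Yield

Let $X$ and $Y$ be spaces over the site forests $T_1,T_2$ of $C_1,C_2$. A *productivity* is a relation $p$ between the levels of $C_1$ and $C_2$. Put $p[l]=\bigcup\{l':p(l',l)\}$. By Lemma 3.2, the definition of a $p$-productive function in [8] reads
$$x\equiv_{p[l]}y\implies fx\equiv_l fy\qquad\text{for all }l,x,y.$$
We use this definition on all spaces.

A *transformer* is a map from regions of $T_1$ to regions of $T_2$ that preserves finite intersections. This includes the empty intersection, so it sends $T_1$ to $T_2$. Maps on regions are ordered pointwise. Define
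$$\hat p(V)=\{s:\ p[l_1]\cap\dots\cap p[l_k]\subseteq V\text{ for some }k\ge0\text{ and levels }l_1,\dots,l_k\ni s\}.$$
This is the least transformer satisfying $l\subseteq\hat p(p[l])$ for all $l$. The *yield* of $f:X\to Y$ is
$$D_f(V)=\bigcap\{\mathrm{Ag}(fx,fy):x\equiv_V y\}.$$

**Lemma 4.1.** $D_f$ is a transformer. The function $f$ is $p$-productive if and only if $\hat p\le D_f$, that is, if and only if $\hat p(\mathrm{Ag}(x,y))\subseteq\mathrm{Ag}(fx,fy)$ for all $x,y$.

*Proof.* Clearly $D_f$ is monotone and $D_f(T_1)=T_2$. If $x\equiv_{V\cap V'}y$, patching gives $z$ with $x\equiv_Vz\equiv_{V'}y$. Hence $fx$ and $fy$ agree on $D_f(V)\cap D_f(V')$, and $D_f$ is a transformer. Productivity says that $l\subseteq D_f(p[l])$ for all $l$, so the rest follows from the minimality of $\hat p$. ∎

### 4.2 Fixed Point

Now let $X$ be a space over the sites $T$ of $C$, for instance $[\![C]\!]$. Let $p$ relate the levels of $C$ to themselves.

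**Definition 4.2 (Grounded Productivity).** For $x\in X$, let $\mathrm{Acc}_x(p)$ be the least region $W$ such that:

- (G1) $\hat p(W)\subseteq W$;
- (G2) if $s$ is forced at $x$ and all sites strictly below $s$ lie in $W$, then $s\in W$.

We call $p$ *grounded on* $X$ if $\mathrm{Acc}_x(p)=T$ for every $x$.

By Lemma 3.4, the regions satisfying (G2) are exactly the regions $\mathrm{Ag}(x,y)$. Thus $p$ is grounded if and only if
$$\hat p(\mathrm{Ag}(x,y))\subseteq\mathrm{Ag}(x,y)\implies x=y.\tag{3}$$

**Theorem 4.3 (Exact First-order Fixed Point Theorem).** The following are equivalent.

1. $p$ is grounded on $X$.
2. Every $p$-productive $f:X\to X$ has exactly one fixed point.
3. Every $p$-productive $f:X\to X$ has at most one fixed point.

*Proof.* (1 ⇒ 2). Two fixed points satisfy the premise of (3) by Lemma 4.1, so they are equal.

For existence, call $B(x,U)=\{y:y\equiv_Ux\}$ a *ball*. Any of its points can serve as its centre. By patching, a family of pairwise intersecting balls has a common point, so its intersection is a ball. Since $X$ is a ball, Zorn's lemma gives a minimal ball $B$ with $f(B)\subseteq B$.

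Choose $x\in B$ and put $U=\bigcap_{y\in B}\mathrm{Ag}(x,y)$. This region satisfies (G2), as each $\mathrm{Ag}(x,y)$ does. The set
$$B'=B\cap B(fx,\hat p(U))$$
contains $f(B)$, so it is a ball with $f(B')\subseteq B'$. Minimality gives $B'=B$. Hence all points of $B$ agree on $\hat p(U)$, and $U$ satisfies (G1). Therefore $U=T$, $B=\{x\}$ and $fx=x$.

(2 ⇒ 3) is trivial.

(3 ⇒ 1). Define $z\sim_s z'$ by $s\in\hat p(\mathrm{Ag}(z,z'))$. These are equivalences, because $\hat p$ is a transformer and $\mathrm{Ag}(z,z')\cap\mathrm{Ag}(z',z'')\subseteq\mathrm{Ag}(z,z'')$. By Lemma 4.1, the compatible total maps are exactly the $p$-productive ones. If $x,y$ satisfy the premise of (3), the identity on $\{x,y\}$ is compatible. Lemma 3.3 extends it to a productive function that fixes both points, so $x=y$. ∎

### 4.3 Free Types

A space is *free* if it has a point $0$ at which no site is forced. On a free space, $p$ is grounded exactly when the least fixed point of $\hat p$ is $T$.

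*Remark.* Every nonempty leaf is free. With one shape it has no sites. If no shape has children, the only possible site is minimal, and a minimal site is never forced. Otherwise take the tree that repeats a shape with children everywhere: it can be altered at any prescribed depth.

A node with free children is free if some shape has an entry of every index $a$. Fill that shape with base points, and witness each site above the root by altering one entry. This covers constants, products, function spaces and lists. The sum $S+S$ is not free.

**Lemma 4.4 (Generic Functions).** Let $X,Y$ be free. There are points $e_U\in Y$, depending only on $Y$ and its base point, with $\mathrm{Ag}(e_U,0)=U$ and the following property. For every transformer $\Gamma$, the function
$$g_\Gamma(x)=e_{\Gamma(\mathrm{Ag}(x,0))}$$
has yield exactly $\Gamma$.

*Proof.* For each site $m$, choose $y_m$ that agrees with $0$ strictly below $m$ but not at $m$. To define $e_U$, assign $0$ to each $s\in U$. To each $s\notin U$, assign $y_m$ for the least $m\in{\downarrow}s\setminus U$. Glue this family. Then $\mathrm{Ag}(e_U,0)=U$, and $U\cap L=U'\cap L$ implies $e_U\equiv_Le_{U'}$ for every region $L$.

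If $x\equiv_Vy$, then $\mathrm{Ag}(x,0)\cap V=\mathrm{Ag}(y,0)\cap V$. Applying $\Gamma$ gives $g_\Gamma x\equiv_{\Gamma(V)}g_\Gamma y$. Conversely, Lemma 3.4 gives $x$ with $\mathrm{Ag}(x,0)=V$. Then $g_\Gamma x=e_{\Gamma(V)}$ and $g_\Gamma0=0$ agree exactly on $\Gamma(V)$. ∎

## 5 Second-order Productivity

### 5.1 The Space of Productive Functions

Let $X=[\![C_1]\!]$ and $Y=[\![C_2]\!]$. Let $p$ be a productivity from $C_1$ to $C_2$, and $q$ one from $C_2$ to itself. Functions $X\to Y$ are compared pointwise.

Following [8], $f\approx_lg$ means that $x\equiv_{p[l]}y$ implies $fx\equiv_lgy$. Write $f\,Q_l\,g$ if $f\approx_{l'}g$ whenever $q(l',l)$. Both relations are symmetric. A map $F:(X\to Y)\to(X\to Y)$ is *$(p,q)$-productive* if
$$f\,Q_l\,g\implies Ff\approx_lFg\qquad\text{for all }l,f,g.$$
This is the property $\mathfrak{prd}^2(p,p,q)$ of [8].

We use three facts about yields. The first two follow from the definitions, and the third from Lemma 3.5.

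- (Y1) $f\approx_lg$ if and only if $f\equiv_lg$ and $l\subseteq D_f(p[l])$.
- (Y2) If $f\equiv_Ug$, then $D_f(V)\cap U=D_g(V)\cap U$.
- (Y3) For regions $L,U$, if $L\cap U\subseteq D_f(V)$, then $L\subseteq D_{r_U\circ f}(V)$.

Let $P$ be the set of $p$-productive functions $X\to Y$.

**Lemma 5.1.** $P$ is a space over $T_2$. Every $(p,q)$-productive $F$ restricts to a $q$-productive map $P\to P$.

*Proof.* $P$ contains the constants, and only patching needs an argument. Given pairs $(f_i,U_i)$ that agree on overlaps, patch pointwise to obtain $f$, and put $U=\bigcup_iU_i$. By (Y2), $l\cap U\subseteq D_f(p[l])$ for every $l$. By (Y3), $r_U\circ f$ lies in $P$. It agrees with each $f_i$ on $U_i$.

For $f,g\in P$, (Y1) shows that $f\,Q_l\,g$ just means $f\equiv_{q[l]}g$. Taking $f=g$ gives $Ff\in P$. The general case gives $q$-productivity. ∎

### 5.2 Possible Fixed Points

A transformer $D$ obeys the *chain rule* if the following holds for all $k\ge1$ and all levels $l_1,\dots,l_k$ of $C_2$:
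$$\frac{\ l'\cap\bigcap_{j<i}q[l_j]\ \subseteq\ D(p[l'])\quad\text{for all }i\le k\text{ and all }l'\text{ with }q(l',l_i)\ }{l_1\cap\dots\cap l_k\ \subseteq\ D(p[l_k])}.$$
The case $k=1$ is the usual propagation of productivity through $F$. Longer chains use an additional fact: once a part of $f$ is known to be irrelevant, that part need not be productive.

**Lemma 5.2.**

1. A function $f$ is fixed by some $(p,q)$-productive $F$ if and only if $D_f$ obeys the chain rule.
2. If $f,g\in P$ and $\hat q(\mathrm{Ag}(f,g))\subseteq\mathrm{Ag}(f,g)$, some $(p,q)$-productive $F$ fixes both.

*Proof.* Suppose $Ff=f$, and let $l_1,\dots,l_k$ satisfy the premise of the rule for $D_f$. Put $f_0=f$ and $f_i=r_{q[l_i]}\circ f_{i-1}$.

If $q(l',l_i)$, then $i-1$ applications of (Y3) give $l'\subseteq D_{f_{i-1}}(p[l'])$. Also $f_{i-1}\equiv_{q[l_i]}f_i$. By (Y1) we get $f_{i-1}\,Q_{l_i}\,f_i$, and hence $Ff_{i-1}\approx_{l_i}Ff_i$. With $L=\bigcap_il_i$, it follows that
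$$f=Ff_0\equiv_LFf_{k-1}\qquad\text{and}\qquad L\subseteq D_{Ff_{k-1}}(p[l_k]).$$
Now (Y2) gives $L\subseteq D_f(p[l_k])$, as the rule requires.

For the remaining claims, let $Z=(X\to Y)\times X$. An *$l$-step* joins $(h,x)$ to $(h',x')$ when $h\,Q_l\,h'$ and $x\equiv_{p[l]}x'$. Let $\sim_s$ be the equivalence generated by the $l$-steps with $s\in l$. Then $F$ is $(p,q)$-productive exactly when $(h,x)\mapsto Fh(x)$ is compatible. By Lemma 3.3, it suffices to show that evaluation is compatible on $\{f\}\times X$ in part 1, and on $\{f,g\}\times X$ in part 2.

Let $D_f$ obey the chain rule. Take a path $(h_0,x_0),\dots,(h_k,x_k)$ with $h_0=f$ and labels $l_1,\dots,l_k\ni s$. The function $h_{i-1}$ agrees with $f$ on $\bigcap_{j<i}q[l_j]$. It also satisfies $l'\subseteq D_{h_{i-1}}(p[l'])$ whenever $q(l',l_i)$. By (Y2), every initial segment of the labels satisfies the premise of the rule for $D_f$. Thus $s\in D_f(p[l_i])$ for every $i$, and
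$$fx_0\equiv_sfx_1\equiv_s\cdots\equiv_sfx_k.$$
Taking $h_k=f$ proves part 1.

In part 2, the conclusion of the rule always holds for $D_f$ and $D_g$. So only paths from $f$ to $g$ remain to be checked. Such a path gives $\bigcap_iq[l_i]\subseteq\mathrm{Ag}(f,g)$, so $s\in\hat q(\mathrm{Ag}(f,g))\subseteq\mathrm{Ag}(f,g)$. Hence $fx_0\equiv_sfx_k\equiv_sgx_k$. ∎

### 5.3 Fixed Point

**Theorem 5.3 (Exact Second-order Fixed Point Theorem).** For any $p$ and $q$, the following are equivalent.

1. Every $(p,q)$-productive $F$ has exactly one fixed point, and that fixed point is $p$-productive.
2. Every $(p,q)$-productive $F$ has at most one fixed point.
3. (a) $q$ is grounded on $P$, and (b) every function whose yield obeys the chain rule lies in $P$.

*Proof.* (1 ⇒ 2) is trivial.

(3 ⇒ 1). By (a), Lemma 5.1 and Theorem 4.3, $F$ has exactly one fixed point in $P$. By (b) and Lemma 5.2(1), it has none outside $P$.

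(2 ⇒ 3). Lemma 5.2(2) gives implication (3) of §4.2 for $q$ on $P$, which is (a). Now let $D_f$ obey the chain rule. Some $(p,q)$-productive $F$ fixes $f$. By (a), this $F$ also has a fixed point in $P$. The two coincide, so $f\in P$. ∎

On free types, the criterion mentions only levels. The transformers obeying the chain rule are closed under pointwise intersection, so there is a least one, $D^*$.

**Corollary 5.4.** If $X$ and $Y$ are free, the conditions of Theorem 5.3 hold if and only if the least fixed point of $\hat q$ is $T_2$ and $\hat p\le D^*$.

*Proof.* Constant functions show that $P$ is free, so the first condition is (a). The second implies (b) by Lemma 4.1. Conversely, $D^*$ is the yield of a function by Lemma 4.4, so (b) implies $\hat p\le D^*$. ∎

In practice one wants a condition on $q$ that works for every $p$.

**Definition 5.5 (Ranked Productivity).** A region $W$ is *$q$-closed* if $q[l]\subseteq W$ implies $l\subseteq W$. We call $q$ *ranked* if $T_2$ is the only $q$-closed region.

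Equivalently, the sites have ordinal ranks such that each site $s$ lies in some level $l$ for which all sites of $q[l]$ have smaller rank than $s$. Given ranks, induction shows that a closed region contains every site. Conversely, rank each site by the stage at which it enters the least closed region.

A ranked productivity is grounded on every space over $T_2$, since (G1) implies closedness. Appendix A shows that $u_1$ and all semi-well-founded productivities are ranked.

**Theorem 5.6 (Fixed Point of Ranked Generating Function).** For a productivity $q$ on $C_2$, the following are equivalent.

1. $q$ is ranked.
2. For all $C_1$ and $p$, every $(p,q)$-productive $F$ has exactly one fixed point, and that fixed point is $p$-productive.

*Proof.* (1 ⇒ 2). Condition (a) of Theorem 5.3 has just been noted. For (b), let $D_f$ obey the chain rule. Let $W$ be the largest region such that
$$l\cap W\subseteq D_f(p[l])\qquad\text{for every level }l.$$
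It exists because this property is preserved by unions.

Suppose $q[l_1]\subseteq W$, and let $l_2$ be any level. The chain $l_1,l_2$ satisfies the premise of the rule, since each left-hand side is contained in $l'\cap W$. Thus $l_2\cap l_1\subseteq D_f(p[l_2])$. As $l_2$ was arbitrary, maximality gives $l_1\subseteq W$. So $W$ is $q$-closed, hence $W=T_2$ and $f\in P$.

(2 ⇒ 1). Suppose $W\ne T_2$ is $q$-closed, and put $M=T_2\setminus W$. A site $m\in M$ is not idle, so it is not forced at some point $y_{m,0}$. Lemma 3.4 gives $y_{m,1}$ with
$$\mathrm{Ag}(y_{m,0},y_{m,1})=\{s:m\not\le s\}.$$
Let $C_1$ be the product of the constant types $M$ and $\{0,1\}$, and let $l_0$ be the level that observes only the first component. Let $p$ relate $l_0$, and nothing else, to every level of $C_2$.

The function $f(m,b)=y_{m,b}$ satisfies $D_f(p[l])=W$ for all $l$, so $f\notin P$. Yet $D_f$ obeys the chain rule: the premise for $i=1$ says $q[l_1]\subseteq W$, which gives $l_1\subseteq W$. Thus condition (b) of Theorem 5.3 fails. ∎

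**Corollary 5.7.** The second-order fixed point theorem of [8] holds without ASC, and with any semi-well-founded productivity in place of $u_1$.

## 6 Examples

### 6.1 A Function on a Sum

The type in (1) has a site $\beta$ for the Boolean and a site $\tau$ for the tag. Above $\tau$ lie the sites $(c,n)$, for depth $n\ge1$ in summand $c$. Declare the following dependencies:

- $\tau$ needs $\beta$;
- $(c,n)$ needs $\beta$, $\tau$, $(\neg c,n)$ and, if $n>1$, $(c,n-1)$.

Let $p$ relate ${\downarrow}t$ to $l$ whenever a site of $l$ needs $t$. Inspection of (1) shows that $f$ is $p$-productive.

For $x$ with tag $c$, the region $\mathrm{Acc}_x(p)$ contains $\beta$, then $\tau$, then all the forced sites $(\neg c,n)$. It then contains every $(c,n)$ by induction. So $p$ is grounded, and Theorem 4.3 applies.

On the other hand, $f(c,\neg c,w)=(\mathsf{true},c,w)$. Hence $D_f(W)\subseteq W$ for $W=\{\beta,\tau\}$, and $W$ is closed for *every* productivity of $f$. None of them is ranked, so none is semi-well-founded.

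### 6.2 Nested Mixed Recursion and Corecursion

View (2) as a generating function $F$ with $C_1=S$ and $C_2=(k:\mathbb N)\to S$. The sites of $C_2$ are the pairs $(k,n)$ with $n\ge1$.

Let $p$ relate $n$ to $l$ whenever some $(k,n)$ lies in $l$. Whenever $(k+1,n)\in l$, let $q$ relate ${\downarrow}(k,n+1)$ to $l$, and also ${\downarrow}(k+1,n-1)$ if $n>1$.

Suppose $f\,Q_l\,g$, $(k+1,n)\in l$ and $x\equiv_ny$. The first dependency gives $f_k(0::x)\equiv_{n+1}g_k(0::y)$. The second, used twice, gives $f_{k+1}(f_{k+1}x)\equiv_{n-1}g_{k+1}(g_{k+1}y)$. The sites $(0,n)$ need nothing, so $F$ is $(p,q)$-productive.

The rank $2k+n$ shows that $q$ is ranked. By Theorem 5.6, (2) has a unique solution, and every $f_k$ preserves every $\equiv_n$.

Neither theorem of [8] applies in these presentations:

- For no $p$ is $F$ $(p,u_1)$-productive, since the head of $(Ff)_1(x)$ depends on $f$.
- At first order, on $(x:S)\to(k:\mathbb N)\to S$, changing only the second element of $f_1(x)$ can change the second element of $(Ff)_1(x)$. The sites not above or equal to this one therefore form a closed region for every productivity of $F$.

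### 6.3 A Productivity without Asymptotic Stability

ASC concerns the levels $l$ that lie below no $\bar m$. It requires $p(l',\bar n)$ to imply $p(l',l)$ whenever $l$ assigns depth $n>0$ to some leaf.

On $(k:\mathbb N)\to S$, let $p$ be equality of levels, and let $l$ assign depth $k$ to leaf $k$. Then $p(\bar1,\bar1)$ holds but $p(\bar1,l)$ does not. So ASC excludes the natural productivity of coordinatewise maps, while Corollary 5.7 allows it.

## 7 Inference and Automation

### 7.1 An Exact Test for Systems

A *system* has typed *components* $g$, each with a declared productivity $p_g$, and typed *unknowns* $f_j$. Each symbol takes finitely many arguments, possibly none. Each unknown has an equation
$$f_j(x_1,\dots,x_k)=t_j,$$
where $t_j$ is a finite well-typed term in these variables, the components and the unknowns. Calls may be nested. An *interpretation* assigns a $p_g$-productive function to each component $g$.

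A region of a product is a tuple of regions of its factors. We write $\top$ for a full region. Now read the equations on regions: variables range over regions, $g$ denotes $\hat p_g$, and the unknowns range over monotone maps. This defines a monotone operator $H$ on tuples of monotone maps. Let $\Gamma=(\Gamma_j)_j$ be its least fixed point. The system *passes* if $\Gamma_j(\top)=\top$ for all $j$.

**Theorem 7.1 (Fixed Point with Inferred Productivity).**

1. If the system passes, it has exactly one solution in every interpretation, and $\Gamma_j\le D_{f_j}$.
2. Suppose all its types are free. If it does not pass, some interpretation has two solutions. If it passes, some interpretation has $D_{f_j}=\Gamma_j$ for all $j$.

*Proof.* (1) Fix an interpretation, and let $F$ be its generating function. For a tuple $\Delta$ of monotone maps, define
$$\vec f\,R_\Delta\,\vec h\iff\forall j,V,x,y.\ \bigl(x\equiv_Vy\implies f_jx\equiv_{\Delta_j(V)}h_jy\bigr).$$
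This relation is symmetric and transitive. If $\vec f\,R_\Delta\,\vec f$, the class of $\vec f$ consists of all $\vec h$ with $h_j\equiv_{\Delta_j(\top)}f_j$ for every $j$. By induction on terms, $\vec f\,R_\Delta\,\vec h$ implies $F\vec f\,R_{H\Delta}\,F\vec h$.

Let $\Delta^\alpha$ be the transfinite iterates of $H$ from the bottom. We construct decreasing nonempty $R_{\Delta^\alpha}$-classes $B_\alpha$, each invariant under $F$ and containing all solutions.

- $B_0$ contains all tuples.
- $B_{\alpha+1}$ is the $R_{\Delta^{\alpha+1}}$-class containing $F(B_\alpha)$. It meets $B_\alpha$, so it lies inside $B_\alpha$ and is invariant.
- At a limit, take the intersection. It is nonempty by pointwise patching. It is a class because $R_{\bigcup\Delta^\alpha}=\bigcap R_{\Delta^\alpha}$.

When the iteration reaches $\Gamma$, the class is a singleton $\{\vec f\}$. This is the unique solution, and $\vec f\,R_\Gamma\,\vec f$ says that $\Gamma_j\le D_{f_j}$.

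(2) Fix a base point and points $e_U$ for each type, and write $\zeta(x)=\mathrm{Ag}(x,0)$. Interpret each $g$ by the generic function of $\hat p_g$. We claim that every fixed point $\Delta$ of $H$ gives a solution with
$$\zeta(f_j(x))=\Delta_j(\zeta(x)).\tag{4}$$

Say that a term *collapses* to $x_i$ if repeatedly unfolding the unknown at its root leads to $x_i$. If $f_j(\vec x)$ collapses to $x_i$, let $f_j$ be the $i$-th projection. In that case $\Delta_j$ is also the $i$-th projection, because $\Delta$ solves the equations. Otherwise put $f_j(x)=e_{\Delta_j(\zeta(x))}$. Then (4) holds, so $\zeta$ commutes with the evaluation of all terms.

A term $f_j(\vec t\,)$ collapses exactly when $f_j(\vec x)$ collapses to some $x_i$ and $t_i$ collapses. By induction on terms, a collapsing term therefore has the value of its variable, and any other term has a value of the form $e_U$.

The two sides of an equation either collapse to the same variable, or neither collapses. In the second case both values have the form $e_U$, and $H\Delta=\Delta$ shows that the regions $U$ are equal. This proves the claim.

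The greatest fixed point $\Theta$ of $H$ satisfies $\Theta_j(\top)=\top$, since this property holds at the top and is preserved by $H$ and by intersections. If the system does not pass, the solutions given by $\Gamma$ and $\Theta$ thus differ at $0$.

If it passes, (4) for $\Gamma$ gives $f_j(0)=0$. Choosing $x$ with $\zeta(x)=V$ then gives $D_{f_j}(V)\subseteq\Gamma_j(V)$, and part 1 gives equality. ∎

Thus, on free types, no sound method that knows only the productivities of the components can accept more systems or infer a better productivity. Freeness cannot be dropped from part 2. The equation $z=g(z)$, with $p_g$ taken from §6.1, does not pass but always has a unique solution.

### 7.2 The Limit of Automation

The regions of $S$ form the chain $\mathbb N\cup\{\infty\}$. Consider the following components, where $k\in\{2,3,5\}$ and $n\mathbin{\dot-}m=\max(n-m,0)$.

| Component | Transformer |
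|---|---|
| prepend $0$ | $n+1$ |
| tail | $n\mathbin{\dot-}1$ |
| pointwise sum | $\min(n,n')$ |
| repeat each element $k$ times | $kn$ |
| keep every $k$-th element | $\lfloor n/k\rfloor$ |

Each is declared with the productivity that relates an output depth to the least input depth sufficient for it.

**Theorem 7.2.** Whether a finite system over these components passes is $\Pi^0_1$-complete.

*Proof. Hardness.* Halting of two-counter machines from empty counters is $\Sigma^0_1$-complete [11]. Take a machine that begins by clearing its counters, with a non-halting initial state $0$. Read a positive integer as two counters and a step budget, given by its exponents of $2$, $3$ and $5$.

Fix a non-halting state $i$ and $r\in\{5,10,\dots,30\}$. For $n\in r+30\mathbb N$, the residue $r$ determines which counters are zero. One step therefore leads to a state $i'$ and multiplies $n$ by some $\rho\in\{\frac25,\frac35,\frac15,\frac1{10},\frac1{15}\}$, both depending only on $(i,r)$. The numbers $a=30\rho$ and $b=\rho r$ are positive integers. Put
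$$\varphi(n)=a\lceil(n\mathbin{\dot-}r)/30\rceil+b,\qquad\psi(m)=30\lceil(m\mathbin{\dot-}b)/a\rceil+r.$$
Both are composites of the listed transformers. They perform the step and its inverse, rounding up. For finite $m$ and $n$:

- $\psi(m)>m$;
- $\psi(\varphi(n))\ge n$, with equality exactly when $n\in r+30\mathbb N$;
- $m>\varphi(n)$ implies $\psi(m)>n$.

Form the system whose equations on regions are
$$\Gamma_{\mathrm{halt}}(n)=n,\qquad\Gamma_i(n)=\min_r\psi(\Gamma_{i'}(\varphi(n))),\qquad z=\Gamma_0(z).$$
Induction on $h$ gives $\Gamma_i(n)\ge\min(n,h)$ for all $i$ and $n$, so $\Gamma_i(n)\ge n$. For non-halting $i$ and finite $n$, equality holds exactly when $n\in r+30\mathbb N$ for some $r$ with $\Gamma_{i'}(\rho n)=\rho n$.

By induction on $n$, equality thus holds exactly when $n\ge1$ and the machine halts from the encoded configuration within its budget. So $\Gamma_0$ has a finite fixed point exactly when the machine halts. The system passes exactly when it does not.

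*Membership.* Let $\Theta^n$ be the $n$-th iterate of $H$ from the top. These are computable tuples of transformers. They decrease, so they stabilize at each argument. Evaluating a term consults finitely many arguments, so their limit $\Theta$ is a fixed point of $H$.

For a tuple $\Delta$ of transformers and a tuple $c$ of constants, induction on terms gives
$$H(\Delta\wedge c)=H\Delta\wedge H(\Delta\wedge c)(\top),\tag{5}$$
because every transformer preserves minima. We claim that the system fails exactly when
$$H(\Theta^n\wedge c)(\top)\le c\qquad\text{for some }n\text{ and some }c\ne\top.$$
This condition is $\Sigma^0_1$.

If it holds, (5) gives $H(\Theta^n\wedge c)\le\Theta^n\wedge c$, so $\Gamma(\top)\le c$. Conversely, (5) shows that every iterate of $H$ from the bottom has the form $\Theta\wedge c$. Hence $\Gamma=\Theta\wedge c$ for $c=\Gamma(\top)$, and $H(\Theta^n\wedge c)(\top)=c$ for large $n$. If the system fails, this $c$ is not $\top$. ∎

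## 8 Related Work

The closest work is that of Kim, Nam and Hur [8], from which we take type trees, levels and both notions of productivity. Earlier sufficient conditions use well-founded families of equivalences [4, 5, 10]. Handling nested calls through an invariant of the function being defined goes back to Krstić and Matthews [9] and Charguéraud [4]. The target productivity $p$ is such an invariant.

Patching is a form of hyperconvexity. Lemma 3.3 is an instance of the principle that hyperconvex spaces are injective, due to Aronszajn and Panitchpakdi [1] and extended to generalized distances by Jawhari, Misane and Pouzet [7]. The use of minimal balls in Theorem 4.3 follows ultrametric fixed point theory, in particular Priess-Crampe and Ribenboim [12]. Their maps are strictly contracting, whereas a productive map need not preserve agreement at all. For Boolean variables with one dependency set each, the link between uniqueness and well-foundedness appears in the work of Rabern, Rabern and Macauley [13].

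Reading stream equations as equations on production functions goes back at least to Sijtsma [15]. Endrullis, Grabmayer and Hendriks [6] give a decidable test that is optimal among data-oblivious methods for flat stream specifications. Theorem 7.1 is an analogous optimality result for declared productivities, on heterogeneous types and with unrestricted nesting. The idea in Theorem 7.2 of detecting rounding errors by running a computation forward and then backward is taken from Schmitz and Zetzsche [14]. Cerda and Dal Lago [3] characterize productivity of pure λ-terms by a type system. That is an operational property of a fully specified program, and it lies at level $\Pi^0_2$.

## 9 Limitations and Future Work

**Sums.** Theorems 4.3, 5.3 and 5.6 are exact on all nonempty type trees. The criterion of Corollary 5.4 and the completeness of the test for systems are proved only for free types. An exact test for systems over sums would have to track which summands can occur together.

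**Decidable fragments.** By Theorem 7.2, a terminating implementation must approximate the test or restrict its input. It would be useful to find large decidable classes that allow nested calls.

**Mechanization.** The proofs here have not been formalized. Corollary 5.7 is the natural first target for the Coco library, since it requires no change to the existing combination principles.

## A Semi-Well-Founded and Ranked Productivities

We first restate the definitions of [8, §4.2–4.3 and Appendix D] in terms of positions.

The hyper-levels of [8] allow depth $\infty$ at leaves. They are exactly the downward closed sets of positions, and the order $\le_{hp}$ is inclusion. By induction on the type tree, the orders $\le$ and $\le_h$ both amount to
$$A\preceq B\iff\text{every position in }A\setminus B\text{ is the root of a node with exactly one shape.}$$

The four rules for semi-accessibility then reduce to two. The *semi-accessible* levels for $q$ form the least set $\mathcal A$ such that:

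- (A1) if every $l'$ with $q(l',l)$ lies in $\mathcal A$, then $l\in\mathcal A$;
- (A2) if $\mathrm{pos}(l)\preceq\bigcup_{l'\in\mathcal A}\mathrm{pos}(l')$, then $l\in\mathcal A$.

The relation $q$ is *semi-well-founded* if $\mathcal A$ contains every level. Finally, $u_1(l',l)$ holds if $l\preceq\bar n$ always implies $n\ge1$ and $l'\preceq\overline{n-1}$.

**Lemma A.1.** The productivity $u_1$ and every semi-well-founded productivity are ranked. Conversely, if every idle position is the root of a node with one shape, every ranked productivity is semi-well-founded.

*Proof.* For $u_1$, rank a site by the least $n$ such that it lies in $\bar n$. This works because $u_1[\bar0]=\emptyset$ and $u_1[\overline{n+1}]\subseteq\bar n$.

Let $q$ be semi-well-founded and let $W$ be $q$-closed. The levels whose sites lie in $W$ are closed under (A1). They are also closed under (A2), since roots of nodes with one shape are idle. So they include every level, and $W=T$.

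For the converse, let $W$ be the set of sites of semi-accessible levels. By the hypothesis and (A2), every level whose sites lie in $W$ is semi-accessible. By (A1), $W$ is $q$-closed. Hence $W=T$, and every level is semi-accessible. ∎

The hypothesis of the converse holds, for example, for all finite products and sums of copies of $S$ and $\mathbb B$. On these types, Theorem 5.6 shows that semi-well-foundedness is exactly the condition for the second-order theorem to hold for every $p$, although by §6.1 it is stronger than necessary at first order.
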